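# Maslov's class $\overline{\mathrm K}$ over background structures: optimal models and a decidability dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiuk, Kieroński and Michielini proved that satisfiable sentences of size $n$ in Maslov's class have models of size $2^{O(n\log n)}$. Fiuk extended the finite model property to the class with one equivalence relation. We allow arbitrary built-in relations, given by a background structure whose points may be duplicated. Over a background with $N$ points, $2^{O(n)}\,k!\,\log(2N)$ copies of each point suffice, where $k$ counts universal quantifiers, and this is optimal. For backgrounds of any arity defined by any first-order axiom, we prove a dichotomy: either satisfiability is undecidable, or satisfiable sentences have finite models of elementary size. With $d$ nested equivalence relations the problem is $(d+1)$-NExpTime-complete.

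## 1 Introduction

Few decidable fragments of first-order logic are as broad as Maslov's class $\overline{\mathrm K}$ [Mas]. It captures the equality-free monadic and two-variable fragments and the Gödel class. The class $\overline{\mathrm{DK}}$ of conjunctions of its sentences is also decidable [HS].

Fiuk, Kieroński and Michielini [FKM] showed that a satisfiable sentence of size $n$ in either class has a model of size $2^{O(n\log n)}$, so satisfiability is NExpTime-complete. Fiuk [F1] recently simplified their proof. He also showed that $\overline{\mathrm K}$ with one equivalence relation has the finite model property and is 2-NExpTime-complete. This raises the question of which other built-in relations can be added.

Equality cannot be added [Go1], so we use a congruence in its place. Fix a finite relational signature $\tau$ and a binary symbol $\approx$. A structure $\mathfrak A$ *lies over* a $\tau$-structure $\mathfrak B$, its *background*, if there is a surjection $p\colon A\to B$ such that
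$$\mathfrak A\models S(\bar a)\iff\mathfrak B\models S(p(\bar a))\quad(S\in\tau),\qquad a\approx a'\iff p(a)=p(a').$$
The sets $p^{-1}(b)$ are the *fibres*. The class $\overline{\mathrm{DK}}[\tau]$ extends $\overline{\mathrm{DK}}$ by unrestricted use of atoms over $\tau\cup\{\approx\}$. A sentence is *satisfiable over* a class $\mathcal C$ if it has a model lying over a member of $\mathcal C$.

**Our contribution.** The first result strengthens the main theorem of [FKM].

**Theorem 1.** *Let $\varphi\in\overline{\mathrm{DK}}[\tau]$ have size $n$ and at most $k\le n$ universal quantifiers in each conjunct. If $\varphi$ has a model over a structure $\mathfrak B$ with $N<\infty$ elements, then it has a model over $\mathfrak B$ whose fibres have size at most*
$$2^{O(n)}\cdot k!\cdot\log(2N).$$
*In particular, every satisfiable $\overline{\mathrm{DK}}$-sentence has a model of size $2^{O(n)}k!$.*

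The bound is optimal in $n$, $k$ and $N$ simultaneously, up to the constant in the exponent (Proposition 8). For comparison, [FKM] states the parametrised bound $2^{O(n\log k)}$. At $k=n/\log n$ that bound is $2^{O(n\log n)}$, while ours is $2^{O(n)}$.

The second result determines which backgrounds preserve decidability. Roughly, a class is *$(h,m)$-shallow* if its members are quantifier-free definable from $h$ nested equivalence relations and $m$ labels. It is *shallow* if this holds for some $h$ and $m$. Write $\exp_j$ for the $j$-fold exponential.

**Theorem 2.** *Let $\mathcal C$ be a class of $\tau$-structures.*

*(a) If $\mathcal C$ is not shallow, satisfiability of $\overline{\mathrm{DK}}[\tau]$ over $\mathcal C$ is undecidable.*

*(b) Let $\mathcal C$ be $(h,m)$-shallow. Suppose it is closed under substructures, or consists of all models or all finite models of a first-order sentence. Then every sentence of size $n$ that is satisfiable over $\mathcal C$ has a model over $\mathcal C$ of size $\exp_{h+2}(O(n))$.*

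Thus, for $\mathcal C$ defined by a first-order sentence, satisfiability is decidable exactly when $\mathcal C$ is shallow. In that case it is elementary and the finite model property holds. By Theorem 1, finite satisfiability is satisfiability over the finite members of $\mathcal C$, so it is decidable exactly when these form a shallow class.

**Corollary 3.** *For fixed $d\ge1$, the classes $\overline{\mathrm K}$ and $\overline{\mathrm{DK}}$ with equivalence relations $E_1\subseteq\dots\subseteq E_d$ have the finite model property and are $(d+1)$-NExpTime-complete.*

The case $d=1$ is Fiuk's theorem. Our upper bound also allows the $E_i$ to be used without Maslov's restrictions.

Theorem 2(a) rests on a structural result. Say that $\mathcal C$ *defines long paths* if some first-order formula $\varepsilon(x,y)$ defines graphs with arbitrarily large finite distances in expansions of members of $\mathcal C$ by unary predicates.

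**Theorem 4.** *A class of $\tau$-structures that does not define long paths is shallow.*

For finite graphs this is a theorem of Ossona de Mendez, Pilipczuk and Siebertz [OPS]. We prove it for all arities.

Section 2 fixes the definitions. Sections 3–5 prove Theorem 1, and Section 6 shows that it is tight. Section 7 proves Theorem 2(b). Sections 8 and 9 prove Theorem 2(a) and Theorem 4. Section 10 treats nested equivalences, and Section 11 discusses related work.

## 2 Technical background

**The fragments.** We work in prenex form. A sentence of $\overline{\mathrm K}[\tau]$ is
$$\forall x_1\dots\forall x_K\;Q_1y_1\dots Q_Ly_L.\ \psi\qquad(K\ge0),$$
where $\psi$ is quantifier-free and contains no equality and no function symbols other than constants. Atoms over $\tau\cup\{\approx\}$ are *background atoms*. Every other atom is a *foreground atom* and must be of one of three kinds:

- *simple*: it has at most one variable;
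- *special*: it has at least two variables, and they are exactly $x_1,\dots,x_K$;
- a *$y$-atom*: it has at least two variables, and the last one quantified is the existential variable $y$.

A sentence is *strict* if its background atoms are of these kinds too. The class $\overline{\mathrm{DK}}[\tau]$ consists of conjunctions of $\overline{\mathrm K}[\tau]$-sentences. Without background atoms we recover $\overline{\mathrm K}$ and $\overline{\mathrm{DK}}$, whose models may be regarded as lying over a single point.

Size counts occurrences of symbols. So $n$ bounds the number of atoms, and also the total number of variables and constants. We may assume that different conjuncts use different variables and that some variable is existential.

**Shallow structures.** Let $r\ge2$ bound the arities in $\tau$. In a $\tau$-structure, *type* means atomic type, including equalities.

A *tree model* on a set $Y$ consists of equivalence relations $F_1\subseteq\dots\subseteq F_h$ and a labelling $Y\to[m]$. The *shape* of a tuple records its labels, which entries are equal, and which entries are related by each $F_j$.

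A subset $Y$ of a $\tau$-structure is *$(h,m)$-shallow over* a finite set $S$ if it has such a tree model in which tuples of length at most $r$ with the same shape have the same type over $S$. A structure is $(h,m)$-shallow if its domain is so over $\emptyset$. A class is $(h,m)$-shallow if all its members are. For finite graphs, shallowness is bounded shrubdepth [GHN].

## 3 Paradoxical tournaments with pointers

In [FKM], arcs of a tournament are coloured by variables. We instead give each vertex one sparse random set for each universal variable, and one further set shared by all existential variables. A vertex *dominates* a set if it has an arc to each of its members.

**Lemma 5.** *Let $n\ge2$ and $k\le n$, and let $\mathcal R\ne\emptyset$ and $C$ be finite sets. For some $t\le2^{O(n)}k!\log(2|\mathcal R|)$ there are a tournament on $V=\mathcal R\times[t]$ and sets $Z_0(d),\dots,Z_k(d)\subseteq(V\setminus\{d\})\cup C$, for $d\in V$, with the following property.*

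*Let $c\in\mathcal R$ and $T\subseteq V$ with $|T\cup C|\le n$. Let $S_0,\dots,S_k\subseteq T\cup C$ with $|S_j|\le1$ for $j\ge1$. Then some $d\in(\{c\}\times[t])\setminus T$ dominates $T$ and satisfies $Z_j(d)\cap(T\cup C)=S_j$ for all $j$.*

*Proof.* Make the following choices independently. Orient each pair uniformly. Put each eligible element into $Z_0(d)$ with probability $1/2$, and into $Z_j(d)$, for $j\ge1$, with probability $1/n$.

Fix a demand $(c,T,S_0,\dots,S_k)$. Since $(1-1/n)^n\ge1/4$, each candidate $d$ meets it with probability at least
$$\delta=4^{-n}(4n)^{-k}.$$
These events are independent for different candidates, and there are at least $t-n$ candidates. With $m=|\mathcal R|$, the number of demands is at most
$$m(mt+1)^n2^n(n+1)^k\le(8nmt)^{n+1}.$$
It therefore suffices that $\delta(t-n)>(n+1)\ln(8nmt)$. As $\ln(1/\delta)=O(n^2)$, this holds for $t=\lceil an^3\delta^{-1}\ln(2m)\rceil$ with a large absolute constant $a$. Finally, $n^k\le e^nk!$. ∎

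## 4 Satisfiability games

Fix $\varphi$, with set of constants $C$, and a background $\mathfrak B$, possibly infinite.

For a finite set $X$ disjoint from $C$, an *$X$-fact* is a foreground atom with arguments in $X\cup C$ that mentions every member of $X$. A *hull* on $X$ assigns truth values to the $X$-facts.

A *mark* assigns truth values to the foreground atoms of $\varphi$ having exactly one variable. There are at most $2^n$ marks. A hull on $\{a\}$ determines a mark, by substituting $a$ for the variable.

A *frame* over $\mathfrak B$ consists of:

- a hull $\beta_0$ on $\emptyset$ and a map $p_0\colon C\to B$;
- a set $U$ of *colours*, that is, pairs (point of $B$, mark), in which every point occurs;
- for each set $X$ with $1\le|X|\le n$ and each $\chi\colon X\to U$, a non-empty set of *admissible* hulls on $X$.

Admissibility must be invariant under renaming the members of $X$. An admissible hull on a singleton must determine the mark of its colour.

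**The game.** Abelard chooses a conjunct, a set $X$ of *tokens* with colours in $U$, and an admissible hull $\beta$ on $X$. If $X=\emptyset$, then $\beta=\beta_0$. He also chooses a map $f\colon\{x_1,\dots,x_K\}\to X\cup C$ whose image contains $X$. The remaining variables are assigned in order.

- For a universal variable, Abelard chooses a constant, an existing token, or a new token with a colour of his choice.
- For an existential variable, Eloisa creates a new token $e$ and colours it. For each set $Y$ of tokens containing $e$, she chooses an admissible hull $\beta_Y$.

Atoms are then evaluated under the resulting assignment $f$.

- Background atoms are evaluated in $\mathfrak B$, using $p_0$ and the points of the tokens.
- A simple atom is evaluated by the mark of its token, or by $\beta_0$ if it has no token.
- Special atoms are evaluated by $\beta$.
- A $y$-atom $\gamma$ is evaluated by the hull $\beta_Y$ chosen in the round of $y$, where $f(\gamma)$ is a $Y$-fact.

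Eloisa wins if the matrix is true. A frame is a *certificate* if she has a winning strategy.

**Lemma 6.** *If $\varphi$ has a model over $\mathfrak B$, it has a certificate over $\mathfrak B$.*

*Proof.* Replace each element of the model by infinitely many twins, pulling back all relations. Interpret the constants by distinct twins of their old values. Since $\varphi$ has no equality, the result $\mathfrak A$ is again a model over $\mathfrak B$.

Read $\beta_0$ and $p_0$ from $\mathfrak A$. Let $U$ consist of the colours of unnamed elements. Call a coloured hull admissible if it is realised by distinct unnamed elements. This is a frame, because each colour is realised infinitely often.

Eloisa maintains a colour-preserving injection from the tokens to the unnamed elements. Under it, the atoms evaluated so far have their true values, and the remaining formula holds in $\mathfrak A$.

Abelard's opening is realised in $\mathfrak A$ by definition. Each of his later new tokens is sent to an unused element of its colour. On her turn, Eloisa takes a witness in $\mathfrak A$, replaces it by an unused unnamed twin, and plays its colour and the actual hulls. At the end, the matrix is true. ∎

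## 5 Small-model construction

**Lemma 7.** *If $\varphi$ has a certificate over $\mathfrak B$ and $|B|=N$ is finite, then $\varphi$ has a model over $\mathfrak B$ with fibres of size at most $2^{O(n)}k!\log(2N)$.*

*Proof.* Let $\mathcal R$ consist of the triples $(u,y,s)$, where $u\in U$, $y$ is an existential variable, and $s$ assigns truth values to the $y$-atoms. Apply Lemma 5. A vertex in class $(u,y,s)$ has *colour* $u$ and *variable* $y$.

The domain of the new structure $\mathfrak D$ is $V\cup C$. Project vertices to the points of their colours and constants by $p_0$, and pull back the background relations. Each fibre has at most $n+n4^nt$ elements. Since $|\mathcal R|\le Nn4^n$, this gives the required bound.

**Requests.** Let $d$ have class $(u,y,s)$, and let $z_1,z_2,\dots$ be the universal variables of the conjunct containing $y$. Let $\gamma$ be a $y$-atom, and let $g$ assign its variables so that:

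- $g(y)=d$;
- $g(z_j)\in Z_j(d)$ for each universal variable $z_j$ of $\gamma$;
- for each other existential variable $y'$ of $\gamma$, the value $g(y')$ is a vertex in $Z_0(d)$ with variable $y'$.

Then $d$ *requests* the value $s(\gamma)$ for the fact $g(\gamma)$.

**Defining the relations.** Ground facts are given by $\beta_0$. Consider $Y\subseteq V$ with $1\le|Y|\le n$. At most one $d\in Y$ dominates $Y\setminus\{d\}$. If there is such a $d$, and some admissible hull on $Y$ grants all its requests for $Y$-facts, give $Y$ such a hull. Otherwise give $Y$ any admissible hull.

Different sets have no facts in common, so these choices do not conflict. All remaining facts are false.

**Correspondence of plays.** Eloisa plays the usual evaluation game of $\varphi$ on $\mathfrak D$ and simulates the certificate game. The tokens are the vertices chosen so far, with their actual colours. Abelard's opening is simulated using the actual hull, which is admissible. His later moves are copied.

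Background, simple and special atoms then have the same values in both games. It remains to arrange this for $y$-atoms.

Suppose Eloisa must assign $y$. Let $T$ be the current set of tokens and $f$ the current assignment. Her winning strategy supplies a colour $u$ and hulls $\beta_Y$, and hence values $s$ for the $y$-atoms.

Let $S_0$ be the set of her earlier choices. Let $S_j=\{f(z_j)\}$ if $z_j$ has been assigned, and $S_j=\emptyset$ otherwise. She chooses a vertex $d$ of class $(u,y,s)$ as in Lemma 5, identifies it with the new token, and puts $f(y)=d$. In particular, each of her choices has the variable for which it was chosen.

Let $d\in Y\subseteq T\cup\{d\}$. A request of $d$ for a $Y$-fact comes from an assignment $g$ with values in $T\cup C\cup\{d\}$. The choice of $S_j$ forces $g(z_j)=f(z_j)$. The only vertex of $S_0$ with variable $y'$ is $f(y')$, so $g(y')=f(y')$ as well. Conversely, $f$ satisfies the three conditions on $g$.

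The requests of $d$ for $Y$-facts are therefore exactly the values $s(\gamma)$ for those $f(\gamma)$ that are $Y$-facts. The admissible hull $\beta_Y$ grants them all, and $d$ dominates $Y\setminus\{d\}$. Hence the hull of $Y$ in $\mathfrak D$ grants them too.

All atoms thus agree in the two games, and $\mathfrak D\models\varphi$. ∎

Lemmas 6 and 7 prove Theorem 1.

## 6 A family of tight examples

**Proposition 8.** *For $m\ge4$ and $\ell\ge1$ there is a $\overline{\mathrm K}[\emptyset]$-sentence of size $O(m+\ell)$, with $m+3$ universal quantifiers, that has a model over every finite set. In each model over $N$ points, every fibre has at least*
$$2^\ell\,(m-1)!\,\max(1,\log_2N)$$
*elements. There is also a satisfiable $\overline{\mathrm K}$-sentence of size $O(m+\ell)$, with $m+1$ universal quantifiers, whose models have at least $2^\ell(m-1)!$ elements.*

*Proof.* Use constants $c_1,\dots,c_m$ and the prefix $\forall u\,x_1\dots x_m\,\forall z_1z_2\,\exists w$, with special variables $u,\bar x$. The matrix is the conjunction of the following conditions.

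1. $P(u,c_1,\dots,c_m)$ holds, and $P(u,\bar x)$ is preserved by permutations of $\bar x$.
2. $P(u,\bar x)\to W(w,\bar x)$.
3. $W(u,\bar x)\to W(u,x_2,\dots,x_m,x_1)\wedge S(u,\bar x)$.
4. $S(u,\bar x)$ is preserved by permutations of $x_3,\dots,x_m$, and implies $\neg S(u,x_1,x_3,x_2,x_4,\dots,x_m)$.
5. The value of $w$ is the value of $u$ plus one, modulo $2^\ell$.
6. $w\approx u\wedge\big(z_1\approx z_2\vee(T(w,z_1)\wedge\neg T(w,z_2))\big)$.

Each preservation condition needs two implications, one for a transposition and one for a cycle. Values are written with $\ell$ unary predicates. With unary carry predicates, condition 5 has size $O(\ell)$.

For a model over $B$, take distinct constants and all quadruples $(b,j,\kappa,b')$. Here $b,b'\in B$, $j<2^\ell$, and $\kappa$ is a cyclic order of the constants. This element lies over $b$ and has value $j$. It satisfies:

- $W$ with the listings of $\kappa$;
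- $S$ with those listings of the constants whose second entry is the $\kappa$-successor of the first;
- $T$ with the elements over $b'$.

Put the constants in any fibre, with value $0$, and let $W,S,T$ be false when their first argument is a constant. Let $P(u,\bar x)$ hold when $\bar x$ lists the constants. All six conditions are satisfied.

Now take any model. No element satisfies $W$ with listings of two different cyclic orders. Otherwise some $c_i$ has different successors $c_j,c_{j'}$ in them. Conditions 3 and 4 then give both $S(w,c_i,c_j,c_{j'},\bar c)$ and $S(w,c_i,c_{j'},c_j,\bar c)$, contradicting 4.

By 5 and 6, each fibre contains all values. Fix a fibre, a value and a listing of a cyclic order. Consider the elements of that fibre and value that satisfy $W$ with that listing. This set is non-empty. By 6, it distinguishes any two elements of different fibres through $T$, so it has at least $\log_2N$ elements. Within each fibre we obtain $2^\ell(m-1)!$ disjoint such sets.

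For the last assertion, delete condition 6 and the variables $z_1,z_2$. ∎

Let $k\ge7$, and let $n$ be at least a suitable constant multiple of $k$. Taking $m=k-3$ and $\ell=\Theta(n)$ gives the lower bound $2^{\Omega(n)}k!\log(2N)$, which matches Theorem 1.

## 7 Shallow backgrounds

We prove Theorem 2(b). Let $\varphi$ have a model over $\mathfrak B\in\mathcal C$. Take a certificate and a tree model of $\mathfrak B$. Let $v$ be $n$ plus the number of variables in the axiom of $\mathcal C$, if there is one.

Extend the label of each point $b$ by the set of marks occurring with $b$ in $U$, and by the set $p_0^{-1}(b)$.

**Pruning.** The *blocks* of level $0$ are the points. Those of level $j\in[h]$ are the $F_j$-classes, and $B$ is the block of level $h+1$. The *children* of a block are its sub-blocks one level down.

The *sort* of a point is its label. The sort of a higher block records its number of children of each sort, truncated at $v$. If $s_j$ counts the sorts of level $j$, then
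$$s_0\le m2^{2^n+n},\qquad s_{j+1}\le(v+1)^{s_j}.$$

Starting from the top, keep $v$ children of each sort in every kept block, or all of them if there are fewer. By induction on the level, kept blocks retain their sorts. The resulting substructure $\mathfrak B'$ has size at most $\prod_{j=0}^hvs_j=\exp_{h+2}(O(n))$.

Call tuples $\bar b$ in $B$ and $\bar b'$ in $B'$, of length at most $v$, *similar* if they have the same shape and corresponding entries lie in blocks of equal sorts at every level. Similar tuples have the same type, and their corresponding subtuples are similar.

Similar tuples of length below $v$ have the back-and-forth property. A repeated point is answered by the corresponding point. For a new point, take the lowest block containing it and an old entry, or the top block if there is no old entry. The new point lies in a child containing no old entry. Fewer than $v$ children are occupied, so the corresponding block on the other side has an unoccupied child of the same sort. Descend in that child, matching sorts.

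It follows that $\mathfrak B$ and $\mathfrak B'$ agree on sentences with at most $v$ variables. Under each of our hypotheses, therefore, $\mathfrak B'\in\mathcal C$. The points $p_0(c)$ have unique labels, so they are kept and are similar only to themselves.

**Transferring the certificate.** Keep $\beta_0$ and $p_0$, and restrict $U$ to $B'$. Declare a hull admissible for a colouring over $B'$ if it was admissible for some colouring over $B$ with the same marks and a similar tuple of points. Every tuple in $B'$ is similar to itself, so this is a frame.

Eloisa simulates the old game, keeping the marks equal and the two tuples of token points similar. An opening has a counterpart by the definition of admissibility. New tokens are transferred by back-and-forth. She copies the old hulls, which are admissible because subtuples remain similar.

Foreground atoms receive equal values in the two games. So do background atoms, since the two tuples can be extended by the points $p_0(c)$ and remain similar. Thus we have a certificate over $\mathfrak B'$, and Lemma 7 finishes the proof. ∎

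## 8 Long paths and undecidability

**Lemma 9.** *Let $\Phi$ be a conjunction of sentences of the forms $\theta$ and $\forall\bar x\,(R(\bar x)\to\theta)$. Each $\theta$ is first-order over $\tau$, equality, unary predicates $\bar P$ and further relations $\bar R$, and the relations $\bar R$ occur in it only positively. One can compute a strict, constant-free $\Phi^\circ\in\overline{\mathrm{DK}}[\tau]$ that has a model over $\mathfrak B$ exactly when $\mathfrak B$ expands to a model of $\Phi$.*

*Proof.* Write $\theta$ in prenex form as $\bar Q\bar y.\,\vartheta(\bar x,\bar y)$, and replace equality by $\approx$. Replace the conjunct by
$$\forall\bar x\,\bar Q\bar y\,\exists\bar x'\bar y'.\ R(\bar x)\to\big(\bar x'\bar y'\approx\bar x\bar y\ \wedge\ \vartheta(\bar x',\bar y')\big),$$
where $\approx$ is applied entrywise. For conjuncts of the first form, omit $\bar x$ and the premise. Add $\forall xx'\,(x\approx x'\wedge P(x)\to P(x'))$ for each $P$ in $\bar P$. The resulting sentence is strict.

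A model of $\Phi$ satisfies $\Phi^\circ$ with $\approx$ interpreted as equality. Conversely, given a model of $\Phi^\circ$ over $\mathfrak B$, interpret $\bar P$ and $\bar R$ in $\mathfrak B$ by their images under $p$. Lift a tuple of $R$ to a tuple in $R$, lift Abelard's moves, and project Eloisa's moves. Projection preserves all literals not involving $\bar R$, and the positive ones involving $\bar R$. So it preserves $\vartheta$. ∎

**Proposition 10.** *If $\mathcal C$ defines long paths, satisfiability over $\mathcal C$ is undecidable, even for strict sentences without constants.*

*Proof.* In a graph defined by $\varepsilon$, take a shortest path between two distant vertices. Mark its first vertex by $Z$, and mark its positions modulo three by unary predicates. A fixed formula $\mathrm{succ}(x,y)$ then defines the successor relation of this path.

Consider a deterministic two-counter machine started with empty counters, with an accepting and a rejecting state. Introduce a binary relation $R_q$ for each state. Let $\Phi$ say that:

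- $\mathrm{succ}$ is a partial injective function;
- exactly one point satisfies $Z$, and it has no predecessor;
- $\exists x\,(Z(x)\wedge R_{q_0}(x,x))$, where $q_0$ is the initial state.

For an increment of the first counter, add
$$\forall xy\,\big(R_q(x,y)\to\exists x'\,(\mathrm{succ}(x,x')\wedge R_{q'}(x',y))\big).$$
For a zero test with decrement, use the consequent
$$(Z(x)\wedge R_{q'}(x,y))\ \vee\ \exists x'\,(\mathrm{succ}(x',x)\wedge R_{q''}(x',y)).$$
Treat the second counter symmetrically. For the rejecting state the consequent is false, and for the accepting state it is true.

If the machine accepts, its run gives a model of $\Phi$ on a member of $\mathcal C$ with a sufficiently long path.

In any model of $\Phi$, the points $b_0,b_1,\dots$ reached from $Z$ by $\mathrm{succ}$ are distinct. By induction along the run, each reached configuration $(q,i,j)$ satisfies $R_q(b_i,b_j)$. So $\Phi$ has no model if the machine rejects.

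Accepting and rejecting machines are recursively inseparable [BGG], and Lemma 9 completes the proof. ∎

Together with Theorem 4, this proves Theorem 2(a).

**Remark 11.** If $\mathcal C$ has an equality-free axiom, the dichotomy also holds without the symbol $\approx$. Interchangeability of two elements in all places of all $\tau$-atoms is a congruence, defined by a universal formula. The quotients by it belong to $\mathcal C$. If they are $(h,m)$-shallow, then $\mathcal C$ is $(h+1,m)$-shallow. So if $\mathcal C$ is not shallow, we can apply Proposition 10 to the quotients, substitute this formula for $\approx$, and move its quantifiers to the end of the prefix.

For preorders and for families of equivalence relations, this congruence is quantifier-free definable, so the sentences remain strict. Hence a total preorder, a transitive relation (assert its reflexivity), or two unrelated equivalence relations each make $\overline{\mathrm{DK}}$ undecidable.

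## 9 Classes without long paths

We prove Theorem 4. Write *$h$-shallow* for $(h,h)$-shallow. The plan is to split a limit structure into independent components, show that repeated splitting terminates, and glue the resulting tree models.

### 9.1 Gluing tree models

A *rule* over a finite set $S$ assigns a truth value to each triple consisting of an atomic formula $\gamma(\bar y,\bar z)$, a type of $\bar y$ over $S$, and a type of $\bar z$ over $S$. A set $Y$ *obeys* the rule if this is the correct value whenever $\bar y$ lies in $Y$ and $\bar z$ lies outside $Y$. Obeying a given rule is a first-order condition.

**Lemma 12.** *For all $e,s,h$ there is $h'$ with the following property. Let $\mathcal Y_1,\dots,\mathcal Y_e$ be families of subsets of a $\tau$-structure, and let $S_1,\dots,S_e\subseteq S$ with $|S|\le s$. Suppose the members of each $\mathcal Y_i$ are pairwise disjoint, are $h$-shallow over $S_i$, and obey a common rule over $S_i$. Then the union of all these sets is $h'$-shallow over $S$.*

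*Proof.* Let $i(x)$ be the least index of a family covering $x$, and let $Y(x)$ be the member of that family containing $x$. The top equivalence relation is "same $i$ and same $Y$". Inside its classes, use the relations of the tree model of $Y(x)$.

The label of $x$ records:

- the index $i(x)$;
- the table by which shapes determine types in $Y(x)$;
- the set $S\cap Y(x)$, and the shape in $Y(x)$ of $x$ together with this set.

The number of labels is bounded in terms of $e,s,h$.

We show that the new shape of $\bar x$ determines each atomic formula in $\bar x$ with parameters from $S$. Use induction on the number of entries of $\bar x$ occurring in the formula. If none occurs, there is nothing to prove.

Otherwise choose an occurring entry $x$ with least $i=i(x)$, and put $Y=Y(x)$. By minimality, the occurring entries in $Y$ are exactly those equivalent to $x$ at the top level. The new shape therefore determines which arguments lie in $Y$, including parameters. It also determines their shape in $Y$, and hence their type over $S_i$. By induction it determines the type over $S_i$ of the other arguments. The rule now gives the truth value. ∎

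### 9.2 A stable limit structure

Suppose $\mathcal C$ does not define long paths and is not shallow. For each $h$, choose $\mathfrak B_h\in\mathcal C$ that is not $h$-shallow.

Expand these structures by predicates in $(\bar c,\bar s)$ expressing that the set defined by $\psi(x,\bar c)$ is $j$-shallow over $\bar s$. There is one predicate for each $\tau$-formula $\psi$, each $j$ and each length of $\bar s$. Let $\mathfrak M^*$ be a monster model of the theory of a non-principal ultraproduct of these expansions. Let $\mathfrak M$ be its $\tau$-reduct.

For $\tau$-definable subsets of $\mathfrak M$, shallowness will refer to the new predicates. Łoś's theorem gives three facts:

- $\mathfrak M$ is not $h$-shallow for any $h$;
- Lemma 12 holds for definable families with a $\tau$-definable union;
- every finite substructure of $\mathfrak M$ embeds in a member of $\mathcal C$.

The structure $\mathfrak M$ is stable. Otherwise, by [Si], some formula with parameters and two single variables has the order property. Members of $\mathcal C$ then contain arbitrarily long sequences $a_i,b_j$ on which this formula holds exactly when $i\le j$. Mark the two sequences and the parameters by unary predicates. Inclusion of neighbourhoods orders the $a_i$, and the successor relation of this order defines long paths.

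A *model* will mean a small elementary substructure of $\mathfrak M^*$. Types are still atomic $\tau$-types. We use standard local stability theory [Pi, Chapter 1].

For a model $M$, a tuple $\bar a$ and an atomic formula $\gamma$, the tuples $\bar m$ in $M$ satisfying $\gamma(\bar a,\bar m)$ are defined by a quantifier-free formula $d_{\bar a}\gamma$ over $M$. This formula depends only on the type of $\bar a$ over $M$. Write $A\perp_MB$ if
$$\gamma(\bar a,\bar b)\leftrightarrow d_{\bar a}\gamma(\bar b)$$
holds for all atomic $\gamma$, all $\bar a$ in $A$ and all $\bar b$ in $B\cup M$. This relation has the following properties.

- **(I1)** It is symmetric and is implied by forking independence over $M$. It holds exactly when the type of $A$ over $B\cup M$ is finitely satisfiable in $M$.
- **(I2)** It depends only on the type of $AB$ over $M$. When it holds, that type is determined by the types of $A$ and $B$ over $M$.
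- **(I3)** If $M\subseteq M'$, $A\perp_MM'$ and $A\perp_{M'}B$, then $A\perp_MB$.
- **(I4)** There is $\rho$ such that, along any increasing chain of models, a tuple $\bar a$ of length at most $r$ satisfies $\bar a\not\perp_{M_i}M_{i+1}$ for at most $\rho$ indices. Indeed, each failure lowers its finite local rank for atomic formulas.

### 9.3 Components

Call a non-empty set $Z\subseteq\mathfrak M\setminus M$ of size at most $r$ *connected* if it has no partition into non-empty sets $Z_1\perp_MZ_2$. For $F\subseteq\mathfrak M\setminus M$, let $\Gamma[F]$ be the graph joining two elements when they lie in a common connected subset of $F$. The *components over $M$* are those of $\Gamma[\mathfrak M\setminus M]$.

**Claim 13.** *Every component $Y$ satisfies $Y\perp_M\mathfrak M\setminus Y$.*

*Proof.* It suffices to prove $Z\cap Y\perp_MZ\setminus Y$ for $Z\subseteq\mathfrak M\setminus M$ with $|Z|\le r$. Use induction on $|Z|$.

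If both parts are non-empty, $Z$ is not connected, so it has a proper partition $Z_1\perp_MZ_2$. By induction, $Z_i\cap Y\perp_MZ_i\setminus Y$ for $i=1,2$. Three applications of (I2) show that $Z$ has the same type over $M$ as the union of jointly forking-independent copies of these four pieces. In that union, the two pieces from $Y$ are independent of the other two. By (I2), the same holds in $Z$. ∎

**Claim 14.** *There are $D$ and $t$, independent of $M$, such that every component has diameter at most $D$ and realises at most $t$ types over $M$ of tuples of length at most $r$.*

*Proof.* We first define $\Gamma[F]$, for finite $F$, by a fixed formula with three unary predicates.

Take a copy $F^*$ of $F$ over $M$ with $F^*\perp_MF$. Choose a finite $S\subseteq M$ that distinguishes the different types over $M$ of tuples of length at most $r$ in $F\cup F^*$. By (I1), choose $F'\subseteq M$ with the same type as $F^*$ over $S\cup F$.

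Let $\bar z_1\bar z_2$ be a tuple in $F$ of length at most $r$. By (I2), $\bar z_1\perp_M\bar z_2$ holds exactly when some $\bar z'$ in $F^*$ gives $\bar z'\bar z_2$ the same type over $M$ as $\bar z_1\bar z_2$. In this condition we may replace $M$ by $S$, and then $F^*$ by $F'$.

The resulting condition is first-order, with quantifiers restricted to $F$, $F'$ and $S$. Since the substructure on these sets embeds in a member of $\mathcal C$, finite distances in $\Gamma[F]$ have a uniform bound $D$. Choosing $F$ to contain the connected sets along a shortest path bounds the diameter of every component by $D$.

Now suppose a component contains tuples $\bar c_0,\dots,\bar c_\ell$ of equal length at most $r$, with distinct types over $M$. Put them in a finite set $F_0$ for which $\Gamma[F_0]$ is connected. Let $F$ be the union of jointly forking-independent copies $F_1,\dots,F_\ell$ of $F_0$ over $M$.

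The $F_j$ are the components of $\Gamma[F]$. Lying in the same $F_j$ is therefore definable, as having distance at most $D$. Using at most $2r$ further predicates, mark in $F_j$ the entries of its copies of $\bar c_{j-1}$ and $\bar c_j$.

Join two elements if the second marked tuple in the copy containing one has the same type over $S$ as the first marked tuple in the copy containing the other. This joins exactly the consecutive copies. A fixed formula thus produces distance $\ell-1$, so $\ell$ is bounded. ∎

**Claim 15.** *Each component $Y$ over $M$ obeys a rule over some finite $S_Y\subseteq M$. For each $a\in Y$, it is $\tau$-definable over $S_Y\cup\{a\}$.*

*Proof.* Choose $S_Y$ to distinguish the finitely many types from Claim 14 and to contain the parameters of their definitions $d\gamma$. Claim 13 then gives the rule. Also include parameters witnessing $Z_1\not\perp_MZ_2$ for each proper partition of each connected subset of $Y$. Only finitely many types of such subsets occur.

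Call a set *linked* if, suitably enumerated, it has the same type over $S_Y$ as a connected subset $Z'$ of $Y$. This is a definable condition.

A linked set $Z$ meeting $Y$ lies inside $Y$. Otherwise, $Z\cap Y$ has the same type over $M$ as the corresponding part of $Z'$. The quantifier-free witness to dependence between the two parts of $Z'$ then transfers to $Z$, contradicting Claim 13.

Hence $Y$ is the set of elements reachable from $a$ through at most $D$ overlapping linked sets. ∎

**Claim 16.** *Let $X$ be a component over $M$, and let the model $M'\supseteq M$ meet $X$. Every component over $M'$ that meets $X$ is contained in $X$.*

*Proof.* By Claim 15, $X$ is definable over $M'$. Take $\bar y$ in $X$, $\bar z$ outside $X$, and a finite tuple $\bar m$ in $M'$. By elementarity, some $\bar z'$ in $M'\setminus X$ has the same type as $\bar z$ over $S_X\bar m$. The rule of $X$ shows that $\bar z'$ and $\bar z$ also have the same type over $\bar y\bar m$.

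By (I1), $\bar z\perp_{M'}\bar y$. So no connected set over $M'$ meets both $X$ and its complement. ∎

**Claim 17.** *There are no infinite sequences $M_0\subseteq M_1\subseteq\cdots$ and $Y_0\supseteq Y_1\supseteq\cdots$ in which each $Y_i$ is a component over the model $M_i$ and meets $M_{i+1}$.*

*Proof.* Suppose there are. By Claim 15 and saturation, $Y_\infty=\bigcap_iY_i$ is non-empty.

Fix $i$. The component $Y_i$ contains $Y_\infty$ and an element of $M_{i+1}$, which is not in $Y_\infty$. So some connected set $Z$ over $M_i$ meets both $Y_\infty$ and its complement. Put $Z_1=Z\cap Y_\infty$.

For large $j$ we have $Z\cap Y_j=Z_1$, and Claim 13 gives $Z_1\perp_{M_j}Z\setminus Z_1$. Since $Z$ is connected over $M_i$, (I3) implies $Z_1\not\perp_{M_i}M_j$.

After passing to a subsequence, for every $i$ some tuple $\bar a_i$ in $Y_\infty$, of length at most $r$, satisfies $\bar a_i\not\perp_{M_i}M_{i+1}$. Put $\ell=t\rho+1$. The tuples $\bar a_0,\dots,\bar a_{\ell-1}$ lie in $Y_\ell$, so $\rho+1$ of them have the same type over $M_\ell$. Any one of these contradicts (I4). ∎

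### 9.4 Proof of Theorem 4

Fix a set $S_Y$ for each component $Y$ over each model, and put $S_{\mathfrak M}=\emptyset$. Call $X$, either $\mathfrak M$ or a component, *bad* if it is not $h$-shallow over $S_X$ for any $h$. Thus $\mathfrak M$ is bad.

Let $X$ be bad. If $X=\mathfrak M$, let $M$ be any model. Otherwise let $M$ meet $X$ and extend the model over which $X$ is a component. We show that some component over $M$ inside $X$ is bad.

Suppose not, and take $a\in X\setminus M$. Its component $Y$ lies in $X$ by Claim 16. It is defined by a formula $\psi(x,a)$ over $M$, obeys a rule over $S_Y$, and is $h$-shallow over $S_Y$ for some $h$.

Let $a',a''$ realise the complete type of $a$ over $M$ in $\mathfrak M^*$. Then $\psi(x,a')$ also defines a component. That component contains $a'$, lies in $X$, obeys the same rule, and is $h$-shallow over $S_Y$. It is equal to or disjoint from the set defined by $\psi(x,a'')$.

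By compactness, one formula $\theta_a$ over $M$, true of $a$, guarantees the properties in the last two sentences. It gives a family as in Lemma 12 that covers all solutions of $\theta_a$. For $a\in X\cap M$, use the formula $x=a$ and the family $\{\{a\}\}$, over the parameter $a$.

By compactness again, finitely many of these formulas cover $X$. Apply Lemma 12 with $S$ containing $S_X$ and the parameter sets of the corresponding families. It follows that $X$ is not bad, a contradiction.

Starting from $\mathfrak M$ and repeating this step produces sequences forbidden by Claim 17. This proves Theorem 4. ∎

## 10 An application: nested equivalence relations

We prove Corollary 3. Take $E_1$ as $\approx$ and $\tau=\{E_2,\dots,E_d\}$. The backgrounds are $(d-1,1)$-shallow and closed under substructures. Theorem 2(b) gives models of size $\exp_{d+1}(O(n))$. Guessing and checking one proves the upper bound.

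For the lower bound, put $t_0=2^n$ and $t_{j+1}=2^{t_j}$. Given $n$ in unary and a tile system with a prescribed corner tile, deciding whether the $t_d\times t_d$ square can be tiled is $(d+1)$-NExpTime-hard. We encode this problem using counters in the style of Stockmeyer [St].

Blocks of level $0$ are elements, and blocks of level $j\ge1$ are $E_j$-classes. Each block of level $j$ receives a number below $t_j$. At level $0$ it is given by $n$ unary predicates. At level $j+1$, its $i$-th binary digit is the value of a unary predicate $B_j$ on the children numbered $i$.

To make this well defined, we require that every block of level $j+1$ satisfies three conditions:

- it has a child numbered $0$;
- with each non-maximal child number, it also has the next one;
- its elements agree on $B_j$ whenever their level-$j$ blocks have equal numbers.

The predicates "zero", "maximal", "equal", "less" and "successor" at level $0$ have quantifier-free definitions of polynomial size. At level $j+1$ they are expressed by quantifying over elements of the two blocks and comparing digits. For example, "successor" says that at some position the first number has $0$ and the second has $1$, below it they have all ones and all zeros respectively, and above it they agree. Each definition uses a constant number of level-$j$ formulas, so the total size is polynomial for fixed $d$.

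At level $d$, use two digit predicates to give each block two coordinates. Give every element exactly one tile. Assert that:

- the origin exists and carries the corner tile;
- every block has right and upper neighbours, unless the relevant coordinate is maximal;
- equal coordinates carry equal tiles;
- adjacent coordinates carry compatible tiles.

This equality-free sentence is satisfiable exactly when a tiling exists.

Write it in prenex form as $\bar Q\bar y.\,\vartheta$. It is equivalent to
$$\bar Q\bar y\,\exists\bar z.\ \bigwedge_iE_1(y_i,z_i)\wedge\vartheta',$$
where $\vartheta'$ uses $z_i$ in place of $y_i$ in all binary atoms. This is a single strict sentence, which proves the lower bound. ∎

## 11 Notes on related work

**Small models.** Hull-types, satisfiability games and the use of paradoxical tournaments for $\overline{\mathrm K}$ come from [FKM]. Random tournaments go back to Erdős [Er], and random models for related fragments appear in [GS, Go2, F1]. The saving in Theorem 1 comes from the sparse sets of Lemma 5.

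Generating permutations by two implications is also an idea of [FKM]. Their examples force $((k+1)/2)!$ elements with $k$ universal quantifiers and size $O(k)$. The cyclic orders of Section 6 raise this to $(k-2)!$.

**Built-in relations.** The closest earlier result is [F1]. That paper also proves undecidability for some related extensions, so we claim no priority for the individual examples in Remark 11. Nested equivalences were studied for the guarded fragment in [F2]. Pruning trees of bounded height is a standard technique; see [GH].

**Shallowness.** For graphs, Mählmann [Mä] characterises bounded shrubdepth by forbidden induced subgraphs, and his use of many copies of a path is related to Claim 14. Decomposing a structure over elementary submodels follows Baldwin and Shelah [BS]. The graph $\Gamma$ is a higher-arity relative of the graph that Przybyszewski and Toruńczyk [PT] use to describe forking.

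**Scope.** The dichotomy covers unrestricted background atoms, and also strict sentences when $\approx$ is available or quantifier-free definable. It does not classify strict sentences without such a congruence.

## References

- [BS] J. T. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic* 26, 1985.
- [BGG] E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
- [Er] P. Erdős. On a problem in graph theory. *Math. Gazette* 47, 1963.
- [F1] O. Fiuk. Maslov's class K with Equivalence. arXiv:2610.06493, 2026.
- [F2] O. Fiuk. The Guarded Fragment with Nested Equivalences. arXiv:2605.15072, 2026.
- [FKM] O. Fiuk, E. Kieroński, V. Michielini. On the complexity of Maslov's class $\overline{\mathrm K}$. LICS 2024; arXiv:2407.13339.
- [GH] J. Gajarský, P. Hliněný. Kernelizing MSO properties of trees of fixed height, and some consequences. arXiv:1204.5194.
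- [GHN] R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. *Log. Methods Comput. Sci.* 15, 2019.
- [Go1] W. Goldfarb. The unsolvability of the Gödel class with identity. *J. Symbolic Logic* 49, 1984.
- [Go2] W. Goldfarb. Random models and solvable Skolem classes. *J. Symbolic Logic* 58, 1993.
- [GS] Y. Gurevich, S. Shelah. Random models and the Gödel case of the decision problem. *J. Symbolic Logic* 48, 1983.
- [HS] U. Hustadt, R. A. Schmidt. Maslov's class K revisited. CADE 1999.
- [Mä] N. Mählmann. Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO. arXiv:2501.13903.
- [Mas] S. Yu. Maslov. The inverse method for establishing deducibility for logical calculi. *Proc. Steklov Inst. Math.* 98, 1971.
- [OPS] P. Ossona de Mendez, M. Pilipczuk, S. Siebertz. Transducing paths in graph classes with unbounded shrubdepth. arXiv:2203.16900.
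- [Pi] A. Pillay. *Geometric Stability Theory*. Oxford University Press, 1996.
- [PT] W. Przybyszewski, S. Toruńczyk. Flipping and forking. arXiv:2505.16745.
- [Si] P. Simon. A note on stability and NIP in one variable. arXiv:2103.15799.
- [St] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
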